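# An inductive proof of Billig's theorem on loop manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billig showed that a sheaf of Lie algebras, formed from currents, 1-forms and vector fields on $\mathbb C^*\times X$, acts on a sheaf of vertex algebras on $X$. We give a short proof of this theorem, including the construction of the sheaf of vertex algebras. An induction on the degree reduces all commutation relations to those involving a translation and those of an affine-Virasoro algebra. The gluing is then deduced from the local representation.

## 0. Introduction.

An affine Kac-Moody algebra together with the Witt algebra is built from currents and vector fields on $\mathbb C^*$. Replacing $\mathbb C^*$ by $\mathbb C^*\times X$, with $X$ a smooth algebraic variety, one obtains a sheaf $\mathcal G$ of Lie algebras on $X$. The main result of Billig's paper ([2], Theorem 4.1) is an explicit action of $\mathcal G$ on a sheaf $\mathcal V$ of vertex algebras.

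This result has several predecessors. Vertex representations for a torus go back to Eswara Rao and Moody [3], and the toroidal form of Billig's formulas appears in [1]. Larsson [7] realized extensions of the Lie algebra of vector fields on a space of trajectories, computing the normal ordering anomaly of an arbitrary pair of vector fields. The sheaf $\mathcal V$ is modelled on the chiral de Rham complex of Malikov-Schechtman-Vaintrob [9], on which loops of vector fields on $X$ act by Malikov-Schechtman [8].

The proof in [2] is a direct verification. It checks that the transition maps preserve the operator products, that they satisfy the cocycle condition, and that they fix the Virasoro element. It then checks twelve families of commutators for arbitrary functions on $X$. The longest of these involve the vector fields $f\,\partial/\partial t$.

Our proof needs very little computation. On an affine space the Lie algebra is graded, starting in degree $-1$. Its component of degree $-1$ acts by oscillators, and no nonzero operator of positive degree commutes with all of them. By induction, it is then enough to check the brackets with the component of degree $-1$ and the brackets inside the component of degree $0$. The first check amounts to taking partial derivatives, and the second to adding central charges.

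We also reverse the order of the argument and prove the local statement first. The generators attached to a second coordinate system are expressed through the images of vector fields, so their relations come for free. The invariance of the Virasoro element and the cocycle condition follow from uniqueness arguments.

The formulas for the action and for the transition maps are Billig's, and the rewriting (3.3) below has the shape used by Larsson. The induction adapts the classical transitivity argument for graded Lie algebras of vector fields (see Guillemin-Sternberg [5]). The subtraction of currents in Lemma 4.2 is the device behind the coset construction [4]. We use no results of [1] or [2], only general facts on vertex algebras [6] and the local $\beta\gamma$-system of [9].

Sections 1 and 2 introduce the Lie algebras and the local vertex algebras. Section 3 constructs the action on a chart. In Section 4 we glue the charts and obtain the main theorem, and in Section 5 we pass to modules.

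## 1. Lie algebras attached to a loop manifold.

Throughout, $X$ is a smooth irreducible complex variety of dimension $N$, and $t$ is the coordinate on $\mathbb C^*$. We fix a finite-dimensional simple Lie algebra $\mathfrak g$ with an invariant form $(\cdot|\cdot)$. The case $\mathfrak g=0$ is also allowed. Repeated indices are summed from $1$ to $N$.

For an open set $U\subset X$ put $A=\mathcal O_X(U)$, $\widehat U=\mathbb C^*\times U$, and
$$G(U)=\Big(\mathcal O(\widehat U)\otimes\mathfrak g\ \oplus\ \Omega^1(\widehat U)/d\mathcal O(\widehat U)\Big)\rtimes \mathrm{Vect}(\widehat U).$$
Vector fields act by Lie derivatives. Classes of 1-forms commute with each other and with currents, and
$$[f_1\otimes g_1,f_2\otimes g_2]=f_1f_2\otimes[g_1,g_2]+(g_1|g_2)\,\overline{f_2\,df_1}.$$

The sheaf $\mathcal G$ on $X$ is the sheaf associated with the presheaf $G$. A representation of $\mathcal G$ on a sheaf $\mathcal M$ is a family of actions of $\mathcal G(U)$ on $\mathcal M(U)$ compatible with restrictions. Since $\mathcal M$ is a sheaf, it suffices to give compatible actions of $G(U)$ for $U$ in a basis of the topology.

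The Lie algebra $G(U)$ is the quotient of $\mathbb C[t,t^{-1}]\otimes R(U)$ by the exact forms, where
$$R(U)=(A\otimes\mathfrak g)\oplus A\,dt\oplus\Omega^1(U)\oplus\mathrm{Vect}(U)\oplus A\,\partial_t .$$

A *chart* is an open set $U$ with functions $x_1,\dots,x_N\in A$ whose differentials trivialize $\Omega^1_X$ over $U$. Charts form a basis of the topology. On a chart we write $\partial_a=\partial/\partial x_a$. Then $R(U)$ is spanned by the elements $fy$, where $f\in A$ and $y$ is one of the *symbols*
$$g\in\mathfrak g,\qquad dt,\qquad dx_a,\qquad \partial_a,\qquad -\partial_t .$$

## 2. The vertex algebra of a chart.

We write $Y(a,z)=\sum a_{(n)}z^{-n-1}$, and $D$ for the translation operator. For generators of conformal weight $1$ we also write $a(n)=a_{(n)}$. The following identities hold in any vertex algebra [6]:
$$[a_{(m)},b_{(n)}]=\sum_{j\ge0}\binom mj(a_{(j)}b)_{(m+n-j)},\qquad (Da)_{(n)}=-n\,a_{(n-1)},\tag{2.1}$$
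$$(a_{(-1)}b)_{(n)}=\sum_{j\ge0}\big(a_{(-1-j)}b_{(n+j)}+b_{(n-1-j)}a_{(j)}\big).\tag{2.2}$$
Two elements *commute* if all their modes commute, or equivalently if $a_{(n)}b=0$ for all $n\ge0$. The elements commuting with a given one form a vertex subalgebra.

Fix $c\ne0,-h^\vee$, where $h^\vee$ is the dual Coxeter number of $\mathfrak g$. Let
$$V=V_{\rm Hei}\otimes V',\qquad V'=V_{\mathfrak{gl}_N}\otimes V_{\mathfrak g}\otimes V_{\rm Vir},$$
with the following factors.

* $V_{\rm Hei}$ is the Fock space of $u_a,v_a$, $1\le a\le N$, whose only nonzero brackets are $[v_a(m),u_b(n)]=m\delta_{ab}\delta_{m,-n}$. Its Virasoro element $\omega^{\rm Hei}=v_p(-1)u_p$ has rank (central charge) $2N$.
* $V_{\mathfrak{gl}_N}$ is the universal affine vertex algebra of level $1$ for the trace form, generated by the matrix units $E_{ab}$. With $I=E_{aa}$, its Virasoro element is
$$\omega^{\mathfrak{gl}}=\frac1{2(N+1)}\big(I(-1)I+E_{ab}(-1)E_{ba}\big)+\frac12DI .$$
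The first summand is the Sugawara element, of rank $N$. The second lowers the rank by $3N$, to $-2N$.
* $V_{\mathfrak g}$ is the universal affine vertex algebra of level $c$. Its Sugawara element $\omega^{\mathfrak g}$ has rank $c\dim\mathfrak g/(c+h^\vee)$.
* $V_{\rm Vir}$ is the universal Virasoro vertex algebra of rank $-c\dim\mathfrak g/(c+h^\vee)$, generated by $\omega^{\rm Vir}$.

The sum $\omega$ of the four Virasoro elements has rank $0$.

For a chart $(U,x)$ set $\mathcal V_x=V\otimes A$, and identify $A$ with $\mathbf 1\otimes A$. Put $u_p(0)=0$, $v_p(0)=\partial_p$, and
$$Y(f,z)=\sum_{\alpha\in\mathbb Z_{\ge0}^N}\frac{\bar u(z)^\alpha}{\alpha!}\otimes\partial^\alpha f,\qquad \bar u_p(z)=\sum_{j\ne0}u_p(-j)\frac{z^j}{j}.\tag{2.3}$$
Only finitely many $\alpha$ contribute when a given mode of (2.3) is applied to $w\otimes A$, for fixed $w\in V$.

These fields make $V_{\rm Hei}\otimes A$ a vertex algebra with Virasoro element $\omega^{\rm Hei}$, in which $A$ has weight $0$. This is the local $\beta\gamma$-system of [9], §§3.1–3.3. It satisfies
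$$[v_a(m),f_{(n)}]=(\partial_af)_{(m+n)},\qquad Df=u_p(-1)\partial_pf,\qquad u_p=Dx_p.\tag{2.4}$$
We give $\mathcal V_x=(V_{\rm Hei}\otimes A)\otimes V'$ the tensor product structure.

The polynomial ring $\mathcal A=A[u_p(-n)\mid n\ge1]$ is a commutative vertex subalgebra. For $a\in\mathcal A$ and $b\in\mathcal A\otimes V'$ we have $Y(a,z)b=(e^{zD}a)\,b$, the product being ordinary multiplication. We therefore write $ab$ for $a_{(-1)}b$ in this case.

**Lemma 2.1.** *The elements $e_{ab}=v_b(-1)x_a$ satisfy*
$$[e_{ab}(m),f_{(n)}]=(x_a\partial_bf)_{(m+n)},\qquad [e_{ab}(m),v_q(n)]=-\delta_{aq}v_b(m+n),\tag{2.5}$$
*and their modes give a representation of $\widehat{\mathfrak{gl}}_N$ of level $-1$.*

**Proof.** For $n\ge0$, the first relation in (2.4) gives $f_{(n)}e_{ab}=-\delta_{n0}\,x_a\partial_bf$ and $v_q(n)e_{ab}=\delta_{n0}\delta_{aq}v_b$. By (2.1) this is (2.5). For $m\ge0$ it follows that
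$$e_{ab}(m)\,v_q(-1)x_p=\delta_{m0}\delta_{bp}\,v_q(-1)x_a-\delta_{aq}\,v_b(m-1)x_p .$$
This equals $\delta_{bp}e_{aq}-\delta_{aq}e_{pb}$ for $m=0$, equals $-\delta_{aq}\delta_{bp}\mathbf 1$ for $m=1$, and vanishes for $m>1$. ∎

The only properties of the $v_a$ used in this proof are that they commute with each other and satisfy the first relation in (2.4).

## 3. Action of the Lie algebra on a chart.

Define a linear map $\sigma:R(U)\to\mathcal V_x$ by
$$\begin{aligned}
&\sigma(f\otimes g)=g(-1)f,\qquad \sigma(f\,dt)=cf,\qquad \sigma(f\,dx_a)=c\,u_a(-1)f,\\
&\sigma(f\partial_a)=v_a(-1)f+E_{pa}(-1)\partial_pf,\\
&\sigma(-f\partial_t)=\omega_{(-1)}f+u_k(-1)E_{sk}(-1)\partial_sf-u_p(-2)\partial_pf,
\end{aligned}\tag{3.1}$$
and put
$$\rho(t^jr)=\sigma(r)_{(j)},\qquad r\in R(U),\ j\in\mathbb Z.\tag{3.2}$$
These are the formulas (4.1)–(4.5) of [2]. An exact form $d(t^jf)$ is sent to $c\,(jf_{(j-1)}+(Df)_{(j)})=0$, so $\rho$ is defined on $G(U)$.

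By (2.2) we have $\omega^{\rm Hei}_{(-1)}f=v_p(-1)(fu_p)+u_p(-2)\partial_pf$. The last formula in (3.1) can thus be rewritten as
$$\sigma(-f\partial_t)=v_p(-1)(fu_p)+(\partial_sf)\,u_kE_{sk}+f\omega',\qquad \omega'=\omega-\omega^{\rm Hei}\in V'.\tag{3.3}$$

**Theorem 3.1.** *The map $\rho$ is a representation of $G(U)$ on $\mathcal V_x$.*

We have to show that the expression
$$B(\xi,\eta)=[\rho(\xi),\rho(\eta)]-\rho([\xi,\eta])$$
vanishes for all $\xi,\eta\in G(U)$.

First take $U=\mathbb C^N$ with its standard coordinates. Grade $G=G(\mathbb C^N)$ by giving $x_a$ and $dx_a$ degree $1$, $\partial_a$ degree $-1$, and $t,dt,\partial_t,\mathfrak g$ degree $0$. Then $G=\bigoplus_{m\ge-1}G_m$. The component $G_{-1}$ is spanned by the $t^n\partial_a$, and $G_0$ is spanned by
$$t^nx_a\partial_b,\qquad t^n\otimes g,\qquad -t^n\partial_t,\qquad \overline{t^{-1}dt}.$$

Grade $\mathcal V_x=V\otimes\mathbb C[x]$ by giving $x_a$ and $u_a(n)$ degree $1$, $v_a(n)$ degree $-1$, and $V'$ degree $0$. This degree is distinct from the conformal weight. By (2.2) and (2.3), every mode of a homogeneous element has the degree of that element. Since $\sigma$ preserves degrees, the operators in $\rho(G_m)$ have degree $m$.

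**Lemma 3.2.** $B(G_{-1},G)=0$.

**Proof.** We have $\rho(t^n\partial_a)=v_a(n)$. The operator $v_a(0)$ is $\partial_a$, and $v_a(n)=n\,\partial/\partial u_a(-n)$ for $n>0$. So for every symbol $y$, formulas (3.1) and (3.3) give
$$v_a(0)\sigma(fy)=\sigma((\partial_af)y),\qquad v_a(1)\sigma(fy)=\sigma(fy'),\qquad v_a(n)\sigma(fy)=0\quad(n\ge2).$$
Here $y'=\partial_a$ if $y=-\partial_t$, $y'=\delta_{ab}\,dt$ if $y=dx_b$, and $y'=0$ otherwise. By (2.1),
$$[v_a(n),\rho(t^jfy)]=\rho\big(t^{n+j}(\partial_af)y+n\,t^{n+j-1}fy'\big).$$
The argument of $\rho$ on the right is the Lie derivative of $t^jfy$ along $t^n\partial_a$. ∎

**Lemma 3.3.** $B(G_0,G_0)=0$.

**Proof.** The four kinds of elements spanning $G_0$ are sent to $J_{ab}(n)$, $g(n)$, $\omega_{(n)}$ and $c\cdot\mathrm{Id}$, where $J_{ab}=e_{ab}+E_{ab}$. The relations of $G_0$ amount to the following assertions:

* the $g(n)$ represent $\widehat{\mathfrak g}$ at level $c$, and commute with the $J_{ab}$;
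* the $J_{ab}(n)$ represent $\widehat{\mathfrak{gl}}_N$ at level $0$;
* $\omega$ has rank $0$;
* $g$ and $J_{ab}$ are primary of weight $1$, that is, $[\omega_{(m)},a(n)]=-n\,a(m+n-1)$ for these elements $a$.

The first and third hold by construction. The second holds because the $e_{ab}$ and the $E_{ab}$ commute and have levels $-1$ and $1$.

An element of weight $1$ is primary if it is killed by $\omega_{(2)}$. This holds for $g$ by the Sugawara construction. It holds for $J_{ab}$ because
$$\omega_{(2)}e_{ab}=v_b(0)x_a=\delta_{ab}\mathbf 1,\qquad \omega_{(2)}E_{ab}=\tfrac12(DI)_{(2)}E_{ab}=-I(1)E_{ab}=-\delta_{ab}\mathbf 1.\qquad∎$$

**Lemma 3.4.** *An operator $T$ on $V\otimes\mathbb C[x]$ of degree $m>0$ that commutes with all $v_a(n)$, $n\in\mathbb Z$, is zero.*

**Proof.** Write $V\otimes\mathbb C[x]=Q\otimes P\otimes V'$, where $Q=\mathbb C[v_a(-n)\mid n\geq 1]$ and $P=\mathbb C[x_a,u_a(-n)\mid n\ge 1]$. The operator $T$ is $Q$-linear. So it is enough to show that $T$ kills $P_k\otimes V'$ for each $k\geq 0$, where $P_k$ is the component of degree $k$. We use induction on $k$.

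Up to nonzero factors, the $v_a(n)$ with $n\ge0$ are the partial derivatives with respect to the variables of $P$. If $w\in P_k\otimes V'$, then $v_a(n)Tw=Tv_a(n)w=0$ for $n\ge0$, by the induction hypothesis (trivially if $k=0$). Hence $Tw\in Q\otimes V'$. This space has no components of positive degree, while $Tw$ has degree $k+m>0$. Thus $Tw=0$. ∎

**Proof of Theorem 3.1.** For $U=\mathbb C^N$ we show that $B(G_k,G_l)=0$ by induction on $k+l$. By Lemmas 3.2 and 3.3 we may assume that $k,l\ge0$ and $k+l>0$.

Let $\xi\in G_k$, $\eta\in G_l$ and $\tau\in G_{-1}$. Lemma 3.2 and the Jacobi identity give
$$[\rho(\tau),B(\xi,\eta)]=B([\tau,\xi],\eta)+B(\xi,[\tau,\eta]).$$
The right side is zero by the induction hypothesis. So $B(\xi,\eta)$ commutes with all $v_a(n)$ and has degree $k+l>0$. It vanishes by Lemma 3.4.

Now let $U$ be any chart. Fix integers $i,j$, symbols $y_1,y_2$, and $w\in V$. By (2.2) and (2.3), the operator $\rho(t^ify_1)$ is built from operators on $V$, the derivations $\partial_p$, and multiplications by derivatives of $f$. The bracket of $G(U)$ is also given by differential expressions with constant coefficients. Hence
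$$B(t^if_1y_1,\,t^jf_2y_2)\,(w\otimes f_3)=\sum_{\alpha,\beta,\gamma}w_{\alpha\beta\gamma}\otimes(\partial^\alpha f_1)(\partial^\beta f_2)(\partial^\gamma f_3),$$
a finite sum whose coefficients $w_{\alpha\beta\gamma}\in V$ depend neither on the functions nor on the chart. On $\mathbb C^N$ the left side is zero. Substituting $f_1=x^\alpha$, $f_2=x^\beta$, $f_3=x^\gamma$ and evaluating at the origin, we find $w_{\alpha\beta\gamma}=0$. So $B=0$ on every chart. ∎

We record the cases of Theorem 3.1 needed below. For $\xi,\eta\in\mathrm{Vect}(U)$ and $f\in A$,
$$[\sigma(\xi)_{(m)},\sigma(\eta)_{(n)}]=\sigma([\xi,\eta])_{(m+n)},\qquad[\sigma(\xi)_{(m)},f_{(n)}]=(\xi f)_{(m+n)},\tag{3.4}$$
and $\sigma(\xi)$ is primary of weight $1$.

Note also that $A$ and the elements $\sigma(\xi)$ generate the subalgebra $\mathcal W=V_{\rm Hei}\otimes V_{\mathfrak{gl}_N}\otimes A$. Indeed, $u_a=Dx_a$, $v_a=\sigma(\partial_a)$ and $E_{ab}=\sigma(x_a\partial_b)-v_b(-1)x_a$. Since $c\neq0$, the image of $\sigma$ contains $A$. It also contains $\mathfrak g$ and $\omega$, and therefore it generates all of $\mathcal V_x$.

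## 4. Gluing the charts.

Let $x$ and $\tilde x$ be two coordinate systems on $U$. A tilde marks the objects attached to $\tilde x$. Consider the following elements of $\mathcal W\subset\mathcal V_x$:
$$\begin{aligned}
\hat u_a&=(\partial_p\tilde x_a)\,u_p=D\tilde x_a,\\
\hat v_a&=v_p(-1)\tilde\partial_ax_p+(\partial_s\tilde\partial_ax_p)E_{sp}=\sigma(\tilde\partial_a),\\
\hat E_{ab}&=(\tilde\partial_bx_p)\big((\partial_s\tilde x_a)E_{sp}+D\partial_p\tilde x_a\big).
\end{aligned}$$
Billig's transition map ([2], (2.17)) is given on generators by
$$\tilde u_a\mapsto\hat u_a,\qquad\tilde v_a\mapsto\hat v_a,\qquad\tilde E_{ab}\mapsto\hat E_{ab},\qquad f\mapsto f,\qquad g\mapsto g,\qquad\omega^{\rm Vir}\mapsto\omega^{\rm Vir}.\tag{4.1}$$

We can now state the main theorem. Part (ii) is Theorem 4.1 of [2], and part (i) provides the sheaf to which it refers.

**Theorem 4.1.** *Let $V=V_{\rm Hei}\otimes V_{\mathfrak{gl}_N}\otimes V_{\mathfrak g}\otimes V_{\rm Vir}$ be as in Section 2, with $c\ne0,-h^\vee$.*

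*(i) The assignments (4.1) extend to isomorphisms of vertex algebras $\Phi:\mathcal V_{\tilde x}\to\mathcal V_x$ that satisfy the cocycle condition. They glue the local algebras into a sheaf $\mathcal V$ of vertex algebras on $X$.*

*(ii) The sheaf of Lie algebras $\mathcal G$ has a representation $\rho$ on $\mathcal V$, given on every chart by*
$$\sum_{j\in\mathbb Z}\rho(t^jr)\,z^{-j-1}=Y(\sigma(r),z),\qquad r\in R(U),$$
*where $\sigma$ is defined by (3.1).*

**Proof.** For $\xi=\xi^p\partial_p\in\mathrm{Vect}(U)$, formula (2.2) gives $(v_p(-1)\xi^p)_{(-1)}f=v_p(-1)(\xi^pf)+(D\xi^p)\partial_pf$. Therefore
$$\sigma(f\xi)-\sigma(\xi)_{(-1)}f=(\partial_sf)\,(\xi^pE_{sp}-D\xi^s).$$
Take $\xi=\tilde\partial_b$. For $f=\tilde x_a$ the right side is $\hat E_{ab}$, because $(\partial_s\tilde x_a)(\tilde\partial_bx_s)=\delta_{ab}$ is killed by $D$. For general $f$, the chain rule $\partial_sf=(\tilde\partial_af)(\partial_s\tilde x_a)$ then gives
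$$\sigma(f\tilde\partial_b)=\hat v_b(-1)f+(\tilde\partial_af)\,\hat E_{ab}.\tag{4.2}$$

**Lemma 4.2.** *The assignments (4.1) extend to a homomorphism of vertex algebras $\Phi:\mathcal V_{\tilde x}\to\mathcal V_x$.*

**Proof.** We first check the commutation relations. By (3.4), the $\hat v_a$ commute with each other and satisfy
$$[\hat v_a(m),f_{(n)}]=(\tilde\partial_af)_{(m+n)}.$$
This also gives the Heisenberg relations with $\hat u_b=D\tilde x_b$.

The proof of Lemma 2.1 now applies to $\hat e_{ab}=\hat v_b(-1)\tilde x_a$. These elements are currents of level $-1$ and satisfy (2.5), with $\tilde x,\tilde\partial,\hat v$ in place of $x,\partial,v$. By (3.4), the elements $\hat J_{ab}=\sigma(\tilde x_a\tilde\partial_b)$ satisfy the same relations (2.5) and are currents of level $0$.

By (4.2) we have $\hat E_{ab}=\hat J_{ab}-\hat e_{ab}$. So the $\hat E_{ab}$ commute with $A$ and with the $\hat v_q$, hence with the $\hat u_q$ and the $\hat e_{pq}$. Subtracting the brackets of the $\hat e$ from those of the $\hat J$, we see that the $\hat E_{ab}$ are currents of level $1$. Finally, all the hatted elements lie in $\mathcal W$, so they commute with $\mathfrak g$ and $\omega^{\rm Vir}$.

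It remains to extend (4.1), which is a formal matter. Let $\mathfrak s$ be the direct sum of the Heisenberg algebra, the two affine algebras and the Virasoro algebra, with central elements acting by the scalars fixed in Section 2. The $\mathfrak s$-module $\mathcal V_{\tilde x}$ is induced from $A$, on which the nonnegative modes act by zero, except for $\tilde v_a(0)=\tilde\partial_a$. The images of the generators define an action of $\mathfrak s$ on $\mathcal V_x$ whose nonnegative modes act on $A$ in the same way. Hence the identity map of $A$ extends to a map $\Phi$ of $\mathfrak s$-modules.

On $\tilde{\mathcal A}$ this map is the $A$-algebra homomorphism sending $D^n\tilde x_a$ to $D^n\tilde x_a$. It commutes with $D$ there, by the chain rule. Since $Y(f,z)h=(e^{zD}f)h$ for $h\in A$, we get $\Phi f_{(n)}=f_{(n)}\Phi$ on $A$. The commutators of $f_{(n)}$ with $\mathfrak s$ are the same in both algebras, so this identity propagates to $U(\mathfrak s)A=\mathcal V_{\tilde x}$. Thus $\Phi$ fixes the vacuum and intertwines the generating fields, and it is a homomorphism of vertex algebras. ∎

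**Lemma 4.3.** $\Phi\circ\tilde\sigma=\sigma$ *on* $R(U)$.

**Proof.** On $f\otimes g$, $f\,dt$ and $f\,d\tilde x_a$ this is immediate from (4.1). On $f\tilde\partial_b$ it is (4.2).

Next consider $\Delta=\Phi(\tilde\omega)-\omega$. It has weight $2$, since (4.1) preserves weights. It lies in $\mathcal W$, since $\Phi$ maps $\tilde{\mathcal W}$ into $\mathcal W$ and fixes $\omega^{\mathfrak g}$ and $\omega^{\rm Vir}$.

Let $a$ be a function $f$ or an element $\sigma(\xi)$ with $\xi\in\mathrm{Vect}(U)$, and let $k=0$ or $1$ be its weight. We know that
$$\omega_{(0)}a=Da,\qquad\omega_{(1)}a=ka,\qquad\omega_{(n)}a=0\quad(n\ge2).$$
The same formulas hold in $\mathcal V_{\tilde x}$ for $\tilde\omega$ and for $f$, $\tilde\sigma(\xi)$. Applying $\Phi$, we see that they hold for $\Phi(\tilde\omega)$ and $a$. So $\Delta$ commutes with all such $a$, and hence with the subalgebra $\mathcal W$ that they generate. As an element of $\mathcal W$, it also commutes with $V_{\mathfrak g}\otimes V_{\rm Vir}$. In particular it commutes with $\omega$, so $2\Delta=\omega_{(1)}\Delta=0$.

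Finally, write $\sigma(-f\partial_t)=\omega_{(-1)}f+(\partial_sf)Z_s$, where $Z_s=u_kE_{sk}-Du_s$. Since $\hat u_b\,\tilde\partial_bx_p=u_p$, we have
$$\Phi(\tilde Z_a)=u_p\big((\partial_s\tilde x_a)E_{sp}+D\partial_p\tilde x_a\big)-D(u_p\,\partial_p\tilde x_a)=(\partial_s\tilde x_a)Z_s .$$
Together with $\Phi(\tilde\omega)=\omega$ and the chain rule, this gives $\Phi\tilde\sigma(-f\partial_t)=\sigma(-f\partial_t)$. ∎

We can now finish the proof of the theorem. The image of $\tilde\sigma$ generates $\mathcal V_{\tilde x}$, so $\Phi$ is the *only* homomorphism with $\Phi\circ\tilde\sigma=\sigma$. For three coordinate systems on a common open set, this uniqueness gives $\Phi_{12}\Phi_{23}=\Phi_{13}$ and $\Phi_{11}=\mathrm{Id}$. In particular, every $\Phi$ is invertible. All these maps commute with restriction to open subsets, so they glue the sheaves $V\otimes\mathcal O_U$. This proves (i).

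By Lemma 4.3,
$$\Phi\,\tilde\rho(t^jr)=\Phi\,\tilde\sigma(r)_{(j)}=\sigma(r)_{(j)}\,\Phi=\rho(t^jr)\,\Phi .$$
Hence the representations of Theorem 3.1 do not depend on the coordinates. They are compatible with restrictions, and so define a representation of $\mathcal G$ on $\mathcal V$. This proves (ii). ∎

## 5. Action on sheaves of modules.

As in [2], the theorem extends to modules over $\mathcal V$, such as the sheaves constructed in Section 3 of that paper.

**Corollary 5.1.** *Formula (3.2) defines a representation of $\mathcal G$ on every sheaf of $\mathcal V$-modules.*

**Proof.** By Lemma 4.3 the map $\sigma$ is globally defined, and exact forms act by zero as before. For $r,r'\in R(U)$, the Leibniz rule shows that
$$[t^mr,t^nr']=t^{m+n}r_0+t^{m+n-1}(m\,r_1+n\,r_2),$$
with $r_0,r_1,r_2\in R(U)$ independent of $m$ and $n$. In any module the right side acts as
$$(w_0)_{(m+n)}+m\,(w_1)_{(m+n-1)},\qquad w_0=\sigma(r_0)-D\sigma(r_2),\quad w_1=\sigma(r_1-r_2).$$
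On $\mathcal V$ this operator equals $[\sigma(r)_{(m)},\sigma(r')_{(n)}]$, by Theorem 4.1. Take $n=-1$ and $m\ge0$, and apply both operators to the vacuum. We find that $\sigma(r)_{(m)}\sigma(r')$ is $w_0$ for $m=0$, is $w_1$ for $m=1$, and is zero for $m\ge2$. The commutator formula (2.1) holds in every module, and it now gives the required relation. ∎

## References:

[1] Y. Billig, A category of modules for the full toroidal Lie algebra. Int. Math. Res. Not. (2006), Art. ID 68395.

[2] Y. Billig, Modules for a sheaf of Lie algebras on loop manifolds. arXiv:1109.2172.

[3] S. Eswara Rao, R.V. Moody, Vertex representations for $n$-toroidal Lie algebras and a generalization of the Virasoro algebra. Commun. Math. Phys. **159** (1994), 239-264.

[4] P. Goddard, A. Kent, D. Olive, Virasoro algebras and coset space models. Phys. Lett. B **152** (1985), 88-92.

[5] V. Guillemin, S. Sternberg, An algebraic model of transitive differential geometry. Bull. Amer. Math. Soc. **70** (1964), 16-47.

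[6] V. Kac, Vertex Algebras for Beginners. 2nd edition, University Lecture Series **10**, Amer. Math. Soc., 1998.

[7] T.A. Larsson, Lowest-energy representations of non-centrally extended diffeomorphism algebras. Commun. Math. Phys. **201** (1999), 461-470.

[8] F. Malikov, V. Schechtman, Chiral de Rham complex. II. Amer. Math. Soc. Transl. Ser. 2, **194** (1999), 149-188.

[9] F. Malikov, V. Schechtman, A. Vaintrob, Chiral de Rham complex. Commun. Math. Phys. **204** (1999), 439-473.
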